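\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Orienting undirected phylogenetic networks under degree constraints:\\ a determinant criterion and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers the problem of orienting an undirected phylogenetic network when each vertex has a list of permitted in-degrees. For any family of lists that includes the unrestricted vertex of degree three, we show that the problem is NP-complete as soon as the forbidden in-degrees of one list fail to form an arithmetic progression. If they always form one, and the progressions with more than two terms have a common prime difference, we solve the problem in randomized polynomial time, by proving that an orientation exists precisely if a certain determinant is nonzero. This is a complete dichotomy up to degree five, and it settles the remaining case of the funneled orientation problem: networks of maximum degree four are tractable. Our reduction also shows that it is NP-complete to decide whether a partly-directed binary network has any orientation at all, and whether an undirected binary network has a stack-free, a reticulation-visible, or a valid orientation.
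\end{abstract}

\section{Introduction}

Evolutionary histories that involve hybridization or gene transfer are modelled by directed phylogenetic networks. Data often determine the connections in such a network better than their directions. One then has an undirected or partly-directed network, together with some knowledge of what the history should look like, and wishes to find an orientation consistent with that knowledge.

Huber et al.~\cite{huber} began the systematic study of this task. They showed that, given the root and the in-degree of every vertex, there is at most one orientation and it can be found in linear time. At the opposite extreme, if nothing is required of the in-degrees, an orientation can be found from an $st$-numbering~\cite{eventarjan}. Most situations lie in between. Only some of the reticulations may be known, or the model may allow only some kinds of vertex. For example, it is usual to require that every reticulation has a single child. Huber et al.\ called such networks \emph{funneled} and asked for the complexity of finding a funneled orientation. They also asked whether their results for particular classes extend to partly-directed networks, and they expected orienting into the tree-child and stack-free classes to be NP-complete.

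In the first part of the paper, we identify a new source of tractability. Suppose that each vertex has a list of permitted in-degrees. Call the list \emph{periodic} if the forbidden in-degrees, which always include $0$ and the degree of the vertex, form an arithmetic progression. If each list is either unrestricted or periodic with one fixed prime period, then an orientation exists if and only if an explicit matrix of rational functions is nonsingular (see Theorem~\ref{thm:char}). This gives a randomized polynomial-time algorithm (see Theorem~\ref{thm:alg}). In particular, funneled orientations of networks of maximum degree four can be found efficiently, and so can orientations that are as close to funneled as possible (see Corollary~\ref{cor:funneled}). Behind these results is a general criterion for ordering a set so that each element satisfies its own linear disequation in its predecessors (see Theorem~\ref{thm:order}).

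In the second part of the paper, we show that periodicity is necessary. We first prove that deciding whether a partly-directed binary network can be oriented is NP-complete (see Theorem~\ref{thm:partly}). We then show that, alongside unrestricted vertices of degree three, a directed edge can be simulated exactly when some list is not periodic. Thus any one such list makes the problem NP-complete (see Theorem~\ref{thm:main}). The classification is complete up to degree five. For higher degrees, it leaves open only the families of periodic lists without a common prime period. Finally, small changes to the reduction give NP-completeness for stack-free, reticulation-visible, and valid orientations (see Theorem~\ref{thm:classes}).

Several earlier results are closely related. Bulteau, Weller, and Zhang~\cite{bwz} showed that the funneled problem is easy for maximum degree three and NP-complete for maximum degree five; see also~\cite{dl}. To our knowledge, degree four has remained open. Garvardt et al.~\cite{garvardt} studied acyclic orientations with in-degree lists, proving hardness even for lists without gaps and giving parameterized algorithms. Of the six binary classes treated in~\cite{huber}, hardness is known for tree-based~\cite{huber}, orchard~\cite{sheep}, and tree-child networks~\cite{cuttable}; Theorem~\ref{thm:classes} supplies the other three. See~\cite{dl2} for networks without transitive arcs and~\cite{sz} for faster algorithms parameterized by the level. On the algebraic side, the closest work is the randomized algorithm for acyclic orientations with parity constraints that comes from the work of Szegedy and Szegedy~\cite{szegedy,ss}. It uses symmetric weights in characteristic two, and it covers funneled orientations when \emph{every} internal vertex has degree four. Our criterion works in every characteristic and lets an edge have different weights at its two ends, which is what allows vertices of different kinds to be combined.

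\section{Preliminaries}\label{sec:prelim}

An \emph{undirected phylogenetic network}, or simply a \emph{network}, is a connected simple graph $N$ with no vertex of degree two. Its vertices of degree one are \emph{leaves} and the others are \emph{internal}. It is \emph{binary} if all internal vertices have degree three. For an edge $e_\rho$, let $N_\rho$ be obtained by subdividing $e_\rho$ with a new vertex $\rho$, the \emph{root}. An \emph{orientation of $N$ rooted at $e_\rho$} directs the edges of $N_\rho$ so that there is no directed cycle, $\rho$ has in-degree zero, each leaf has in-degree one, and each internal vertex has both an incoming and an outgoing arc. Vertices of in-degree one are \emph{tree vertices} and vertices of larger in-degree are \emph{reticulations}. An orientation is \emph{funneled} if each reticulation has out-degree one. A \emph{partly-directed} network has some of its edges already directed, and its orientations have to keep these directions.

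A \emph{type} is a pair $(d,L)$ with $d\ge 3$ and $\emptyset\ne L\subseteq\{1,\ldots,d-1\}$. It describes a vertex of degree $d$ whose in-degree has to lie in the list $L$.

\begin{definition}
A type $(d,L)$ is \emph{periodic}, with \emph{period} $m$, if $m$ divides $d$ and
\[\{0,1,\ldots,d\}-L=\{0,m,2m,\ldots,d\}.\]
It is \emph{unrestricted} if it has period $d$, that is, if $L=\{1,\ldots,d-1\}$. A type that is not periodic is \emph{aperiodic}.
\end{definition}

For example, funneled orientations correspond to the types $(d,\{1,d-1\})$. This type is unrestricted for $d=3$, has period $2$ for $d=4$, and is aperiodic for $d\ge5$. For a set $\Gamma$ of types, we consider the following problem.

\medskip
\noindent\fbox{\parbox{0.85\linewidth}{
{\sc $\Gamma$-Orientation}\\
{\bf Input:} A network $N$ and, for each internal vertex $v$, a list $L(v)$ with $(d_N(v),L(v))\in\Gamma$.\\
{\bf Output:} An orientation of $N$ in which each internal vertex $v$ has in-degree in $L(v)$ if there is one, and NO otherwise.}}
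\medskip

\noindent Here $d_N(v)$ is the degree of $v$. We say that such an orientation \emph{respects} the lists. Statements about complexity classes refer to the decision version. We also consider the variant in which $e_\rho$ is part of the input.

\section{Orienting an undirected phylogenetic network given periodic lists}\label{sec:easy}

An ordering of the vertices of $N_\rho$ \emph{induces} the acyclic digraph in which each edge points to its later end, and every orientation is induced by an ordering that starts with $\rho$. In this section, we characterize when a suitable ordering exists and then show how to find one.

\subsection{Characterizing orientability by a determinant}

Let $K$ be a field, let $V$ be a set of $n$ elements, and let $\rho\notin V$. A \emph{weighting} $a$ of $V$ assigns an element $a_{vu}\in K$ to each $v\in V$ and each $u\in V\cup\{\rho\}$ other than $v$. We do not require that $a_{vu}=a_{uv}$. For an ordering $\pi=(v_1,\ldots,v_n)$ of $V$, put $v_0=\rho$ and
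\[s_\pi(v_i)=\sum_{j=0}^{i-1}a_{v_iv_j}.\]
The ordering $\pi$ is \emph{good} if $s_\pi(v)\ne0$ for all $v\in V$.

Take an indeterminate $x_u$ for each $u\in V\cup\{\rho\}$. Let $M(a)$ be the matrix with rows and columns indexed by $V$ and with entries
\[M(a)_{vv}=\sum_{u\in (V\cup\{\rho\})-\{v\}}\frac{a_{vu}}{x_v-x_u}
\qquad\text{and}\qquad
M(a)_{vu}=-\frac{a_{vu}}{x_v-x_u}\quad(u\ne v).\]
With each ordering $\pi$ we associate the rational function
\[P_\pi=\prod_{i=1}^n\frac1{x_{v_i}-x_{v_{i-1}}}.\]
Empty products and empty determinants are equal to $1$.

We need two facts about the functions $P_\pi$. Both are known from the theory of the braid arrangement and of scattering amplitudes (see, e.g., \cite{sv,ghz}), and we include proofs that are valid over every field. A map $T:V\to V\cup\{\rho\}$ is a \emph{parent map} if iterating $T$ takes every element of $V$ to $\rho$. An ordering of $V$, with $\rho$ placed in front, is \emph{compatible} with $T$ if $T(v)$ precedes $v$ for all $v\in V$.

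\begin{lemma}\label{lem:tree}
Let $T$ be a parent map. Then
\[\prod_{v\in V}\frac1{x_v-x_{T(v)}}=\sum_{\pi\text{ compatible with }T}P_\pi.\]
\end{lemma}

\begin{proof}
The proof is by induction on $n$, the case $n=0$ being trivial. Choose $v\in V$ outside the image of $T$. Each ordering compatible with $T$ arises in exactly one way by inserting $v$, somewhere after $T(v)$, into an ordering $\pi'=(w_1,\ldots,w_{n-1})$ of $V-\{v\}$ that is compatible with the restriction of $T$. Put $w_0=\rho$, put $y_k=1/(x_v-x_{w_k})$ for $0\le k\le n-1$, and put $y_n=0$. For $k<n-1$, inserting $v$ directly after $w_k$ multiplies $P_{\pi'}$ by
\[\frac{x_{w_{k+1}}-x_{w_k}}{(x_v-x_{w_k})(x_{w_{k+1}}-x_v)}=y_k-y_{k+1}.\]
Inserting $v$ at the end multiplies $P_{\pi'}$ by $y_{n-1}=y_{n-1}-y_n$. If $T(v)=w_j$, then the sum of these factors over $j\le k\le n-1$ is $y_j=1/(x_v-x_{T(v)})$. Summing over $\pi'$ and applying the induction assumption gives the result.
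\end{proof}

\begin{lemma}\label{lem:indep}
The $n!$ functions $P_\pi$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
We again use induction on $n$. Suppose that $n\ge1$ and $\sum_\pi c_\pi P_\pi=0$, and let $v\in V$. Multiply by $x_v-x_\rho$ and then substitute $x_v=x_\rho$. If $\pi$ does not start with $v$, then no factor in the denominator of $P_\pi$ vanishes under the substitution, so this term becomes zero. If $\pi=(v,\pi')$, then the term becomes $c_\pi P_{\pi'}$. By the induction assumption, $c_\pi=0$ for all $\pi$ that start with $v$. As $v$ was arbitrary, the lemma follows.
\end{proof}

We can now state the general criterion.

\begin{theorem}\label{thm:order}
Let $a$ be a weighting of $V$ over a field $K$. Then
\begin{equation}\label{eq:det}
\det M(a)=\sum_\pi P_\pi\prod_{v\in V}s_\pi(v),
\end{equation}
where the sum is over all orderings of $V$. Consequently, $V$ has a good ordering if and only if $\det M(a)\ne0$.
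\end{theorem}

\begin{proof}
The directed matrix-tree theorem~\cite{tutte} states that a matrix with diagonal entries $\sum_{u\in(V\cup\{\rho\})-\{v\}}w_{vu}$ and off-diagonal entries $-w_{vu}$ has determinant $\sum_T\prod_vw_{vT(v)}$, where $T$ ranges over all parent maps. This is a polynomial identity with integer coefficients, so it holds over any field. Together with Lemma~\ref{lem:tree}, it gives
\[\det M(a)=\sum_T\prod_{v\in V}\frac{a_{vT(v)}}{x_v-x_{T(v)}}
=\sum_\pi P_\pi\sum_{T:\ \pi\text{ compatible with }T}\ \prod_{v\in V}a_{vT(v)}.\]
For fixed $\pi$, the maps $T$ in the inner sum are obtained by choosing, independently for each $v$, any earlier element as $T(v)$. The inner sum therefore equals $\prod_vs_\pi(v)$, which proves~\eqref{eq:det}. By Lemma~\ref{lem:indep}, the right-hand side of~\eqref{eq:det} is zero exactly when all of these products are zero.
\end{proof}

We next express lists as weights. Let $p$ be a prime, let $N$ be a network with vertex set $V$, where $|V|=n$, and let $e_\rho$ be an edge of $N$. Suppose that the type of each internal vertex is unrestricted or has period $p$. Let $K=\mathbb F_p(\theta)$ be the field of order $p^{n+4}$. For an internal vertex $v$ with neighbours $u_1,\ldots,u_d$ in $N_\rho$, put
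\[g_{vu_i}=\theta^{i-1}\quad(1\le i<d)\qquad\text{and}\qquad g_{vu_d}=-(1+\theta+\cdots+\theta^{d-2}).\]
These $d$ elements have sum zero, but no proper nonempty subset of them has sum zero. To see this, pass to the complement if necessary so that the subset omits $g_{vu_d}$, and note that $1,\theta,\ldots,\theta^{d-2}$ are linearly independent over $\mathbb F_p$. Define a weighting $a^N$ of $V$ by
\[a^N_{vu}=\begin{cases}
0,&\text{if $u$ is not adjacent to $v$ in $N_\rho$;}\\
1,&\text{if $u$ is adjacent to $v$, and $v$ is a leaf or has period $p$;}\\
g_{vu},&\text{otherwise.}
\end{cases}\]

\begin{theorem}\label{thm:char}
Let $N$ be a network in which the type of each internal vertex is unrestricted or has period $p$, where $p$ is a prime, and let $e_\rho$ be an edge of $N$. Then an ordering of $V$ is good for $a^N$ if and only if it induces an orientation rooted at $e_\rho$ that respects the lists. Hence such an orientation exists if and only if $\det M(a^N)\neq0$.
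\end{theorem}

\begin{proof}
Let $\pi$ be an ordering, with $\rho$ placed in front, and suppose that a vertex $v$ of degree $d$ has $j$ earlier neighbours. If $v$ is a leaf, then $s_\pi(v)\ne0$ precisely if $j=1$. If $v$ has period $p$, then $s_\pi(v)=j\cdot1$, which is nonzero precisely if $p$ does not divide $j$, that is, if $j\in L(v)$. Otherwise, $v$ is unrestricted and $s_\pi(v)$ is a sum of $j$ of the elements $g_{vu}$, which is nonzero precisely if $0<j<d$. This proves the first statement, and the second follows from Theorem~\ref{thm:order}.
\end{proof}

\subsection{Orientation algorithm}

For a weighting $a$ of $V$ and $v\in V$, let $a/v$ be the weighting of $V-\{v\}$ obtained by replacing $a_{u\rho}$ with $a_{u\rho}+a_{uv}$ for each $u\ne v$. Observe that an ordering $(v,\pi')$ is good for $a$ if and only if $a_{v\rho}\ne0$ and $\pi'$ is good for $a/v$. This leads to Algorithm~\ref{alg:order}.

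\medskip
\begin{algorithm}[H]
\KwIn{A weighting $a$ of a set $V$ over a finite field $K$.}
\KwOut{A good ordering of $V$, or NO.}
Let $\pi$ be the empty sequence\;
\While{$V\neq\emptyset$}{
 \For{each $v\in V$ with $a_{v\rho}\ne0$}{
  Give the indeterminates of $M(a/v)$ independent, uniformly random values in $K$\;
  Mark $v$ if the values are distinct and the resulting matrix is nonsingular\;
 }
 \If{no vertex is marked}{\Return NO}
 Append a marked vertex $v$ to $\pi$, replace $a$ by $a/v$ and $V$ by $V-\{v\}$, and erase all marks\;
}
\Return $\pi$
\caption{Finding a good ordering.\label{alg:order}}
\end{algorithm}

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm with the following property. Let $N$ be a network in which, for some prime $p$, the type of each internal vertex is unrestricted or has period $p$. If $N$ has an orientation that respects the lists, then the algorithm returns one with probability at least $1/2$. Otherwise, it returns NO. The same holds if the root edge is prescribed.
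\end{theorem}

\begin{proof}
It suffices to treat a prescribed root edge, since we can try each edge in turn. We may assume that $p\le n$, as we can take $p=2$ if all types are unrestricted. The field $K$ can then be constructed in time polynomial in $n$~\cite{shoup}. Apply Algorithm~\ref{alg:order} to $a^N$. It evaluates $O(n^2)$ determinants of order less than $n$, and so runs in polynomial time. Any ordering that it returns is good and hence, by Theorem~\ref{thm:char}, induces the required orientation.

Suppose that, at the start of some iteration, the current weighting $a$ has a good ordering, and let $v$ be its first element. Let $\Delta$ be the product of the differences of all pairs of indeterminates of $M(a/v)$. By Theorem~\ref{thm:order}, $\Delta\det M(a/v)$ is a nonzero polynomial, and $\Delta^2\det M(a/v)$ has degree at most $n(n+1)$. The vertex $v$ is marked whenever the latter polynomial is nonzero at the chosen values. By the Schwartz--Zippel lemma~\cite{schwartz}, this fails with probability at most $n(n+1)/|K|$. Moreover, if $v'$ is any marked vertex, then $a/v'$ has a good ordering by Theorem~\ref{thm:order}. As there are $n$ iterations and $|K|\ge2^{n+4}\ge2n^2(n+1)$, the algorithm fails with probability at most $1/2$.
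\end{proof}

The error probability can be made exponentially small by repetition. The method also applies when the lists are preferences rather than requirements.

\begin{proposition}\label{prop:opt}
Let $N$ be as in Theorem~\ref{thm:alg}, and suppose that $N$ has an orientation rooted at $e_\rho$. Then, in polynomial time and with probability at least $1/2$, we can find such an orientation with the fewest internal vertices $v$ whose in-degree is not in $L(v)$.
\end{proposition}

\begin{proof}
Let $t$ be a new indeterminate. For each internal vertex $v$ of period $p$, replace its nonzero weights by $1+tg_{vu}$. If $v$ has degree $d$ and $j$ earlier neighbours, then $s_\pi(v)$ is zero if $j\in\{0,d\}$, has a nonzero constant term if $j\in L(v)$, and is a nonzero scalar multiple of $t$ otherwise. Let the \emph{order} of a polynomial in $t$ be the least exponent that occurs in it, and let zero have infinite order. Then the order of $\prod_vs_\pi(v)$ is the number of violated lists if $\pi$ induces an orientation, and is infinite otherwise.

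Apply Lemma~\ref{lem:indep} to the coefficient of each power of $t$ in~\eqref{eq:det}. This shows, for any weighting $a$ with values in $K[t]$, that the order of $\det M(a)$ is the least order of $\prod_vs_\pi(v)$ over all $\pi$. Modify Algorithm~\ref{alg:order} so that it appends a marked vertex $v$ minimizing the order of $a_{v\rho}\det M(a/v)$ at the chosen values. These determinants have degree at most $n$ in $t$ and can be computed in polynomial time. Substituting values never lowers the order. For the first element of an optimal ordering, the lowest nonzero coefficient is a $K$-linear combination of the functions $P_{\pi'}$. So, as in the previous proof, the order is unchanged with probability at least $1-n(n+1)/|K|$. In that event, the appended vertex also starts an optimal ordering. The result follows by summing the error probabilities over the $n$ iterations.
\end{proof}

Taking $p=2$ and the types $(3,\{1,2\})$ and $(4,\{1,3\})$, we obtain the following.

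\begin{corollary}\label{cor:funneled}
Let $N$ be a network of maximum degree at most four. In randomized polynomial time, we can find a funneled orientation of $N$ if there is one. More generally, if $N$ has an orientation, we can find one with the fewest reticulations of out-degree greater than one.
\end{corollary}

\section{Orienting partly-directed networks and networks with aperiodic lists}\label{sec:hard}

We now turn to hardness. In Section~\ref{sec:partly}, we treat partly-directed binary networks. In Section~\ref{sec:links}, we show how to replace their directed edges by undirected subgraphs, and in Section~\ref{sec:classification} we determine which types make this possible.

\subsection{Partly-directed binary networks}\label{sec:partly}

An instance $I$ of {\sc Set Splitting} consists of a family of triples $C_j$, where $j\in J$, with entries in $\{1,\ldots,q\}$. Repeated entries are allowed, and we assume that each element occurs in some triple. The question is whether the elements can be coloured red and blue so that each triple contains both colours. This problem is NP-complete~\cite[Problem~SP4]{gj}. Our reduction combines constraints of the form ``some neighbour is earlier'' with constraints of the form ``some neighbour is later'', a familiar source of hardness in ordering problems (see~\cite{bk}).

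Construct a partly-directed binary network $N(I)$ as follows.
\begin{enumerate}[label=(\Roman*)]
\item Take disjoint directed paths $Q_0,Q_1,\ldots,Q_q$. Each consists of some \emph{early ports}, followed by some \emph{late ports}, followed by a leaf. The path $Q_0$ has an early port $\alpha_j$ and a late port $\beta_j$ for each $j\in J$. For $i\ge1$, the path $Q_i$ has one early and one late port for each occurrence of $i$ in a triple.
\item Add a directed path $r_1,\ldots,r_q$, an arc from $r_i$ to the first vertex of $Q_i$ for each $i\ge1$, and an arc from $r_q$ to the first vertex of $Q_0$. Join a new leaf $\ell_0$ to $r_1$ by an undirected edge $e_\rho$.
\item For each $j\in J$, add an undirected edge $\{b_j,b_j'\}$ on two new vertices. Join $b_j$ to the late ports of the first two entries of $C_j$, and $b'_j$ to the late port of the third, by undirected edges. Add the arc $(b'_j,\alpha_j)$.
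\item For each $j\in J$, add an undirected edge $\{c_j,c_j'\}$ on two new vertices. Join $c_j$ to the early ports of the first two entries of $C_j$, and $c'_j$ to the early port of the third, by undirected edges. Add the arc $(\beta_j,c'_j)$.
\end{enumerate}

\begin{lemma}\label{lem:split}
The network $N(I)$ has an orientation rooted at $e_\rho$ if and only if $I$ is a yes-instance.
\end{lemma}

\begin{proof}
First suppose that there is such an orientation, and fix an ordering that induces it. Let $\mu_i$ be the last early port on $Q_i$. For $i\ge1$, colour $i$ red if $\mu_i$ precedes $\mu_0$, and blue otherwise. Let $j\in J$. Following incoming arcs backwards from $b'_j$, we reach a late port of some $i\in C_j$ in at most two steps. Hence there is a directed path from $\mu_i$ through $b'_j$ and $\alpha_j$ to $\mu_0$, and so $i$ is red. Following outgoing arcs from $c'_j$, we reach an early port of some $i'\in C_j$ in at most two steps. Hence there is a directed path from $\mu_0$ through $\beta_j$ and $c'_j$ to $\mu_{i'}$, and so $i'$ is blue.

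Now suppose that we have a colouring in which each triple contains both colours. Order the vertices by listing $\rho,\ell_0,r_1,\ldots,r_q$, then the paths of the red elements, then the pairs $\{b_j,b'_j\}$, then $Q_0$, then the pairs $\{c_j,c'_j\}$, and lastly the paths of the blue elements. Each path is listed in its own direction, so the ordering agrees with all arcs of $N(I)$. It remains to order each pair $\{u,u'\}$ from (III) or (IV) so that neither of its vertices is a source or a sink.

Each of $u$ and $u'$ has two neighbours outside the pair. Among these four neighbours, at least one is earlier than the pair and at least one is later. Indeed, in (III) a red port is earlier and $\alpha_j$ is later, and in (IV) the port $\beta_j$ is earlier and a blue port is later. If $u$ has an earlier outside neighbour and $u'$ has a later one, put $u$ first. Otherwise, either both outside neighbours of $u$ are later or both outside neighbours of $u'$ are earlier. In each case, $u'$ has an earlier outside neighbour and $u$ has a later one, and we put $u'$ first. The resulting ordering induces an orientation.
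\end{proof}

\begin{theorem}\label{thm:partly}
Deciding whether a partly-directed binary network has an orientation is NP-complete, whether or not the root edge is prescribed.
\end{theorem}

\begin{proof}
The problem is clearly in NP, and Lemma~\ref{lem:split} proves hardness for a prescribed root edge. For the other variant, we force the root as in~\cite{huber}. Take a copy of $K_4$ on $\{k_1,k_2,k_3,k_4\}$ and subdivide $\{k_3,k_4\}$ with $\ell_0$. The root has to lie on an edge of this subdivided $K_4$, since otherwise the edge $\{r_1,\ell_0\}$ is directed into it and its last vertex is a sink. So any orientation contains the arc $(\ell_0,r_1)$, and yields an orientation of $N(I)$ rooted at $e_\rho$. Conversely, an orientation of $N(I)$ rooted at $e_\rho$ yields one of the new network: put the root on $\{k_1,k_2\}$ and start the ordering with $\rho,k_1,k_2,k_3,k_4,\ell_0$.
\end{proof}

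\subsection{One-way and two-way links}\label{sec:links}

A \emph{link} is a network $H$ in which two vertices of degree one are designated as the \emph{tail} and the \emph{head}. These are its \emph{ends}, and we do not count them as leaves. To \emph{substitute} $H$ for an edge, we delete the edge and identify its two end-vertices with the ends of a new copy of $H$. Subgraphs with a similar purpose are used in~\cite{dl,sheep}.

A way of directing the edges of $H$ is \emph{proper} if it is acyclic, each leaf has in-degree one, and each internal vertex has both an incoming and an outgoing arc. It \emph{runs forwards} if the tail has an outgoing arc and the head has an incoming arc, and it \emph{runs backwards} if the opposite holds at both ends. If it runs forwards, then the tail is the only source, so there is a directed path from the tail to every vertex, including the head. The analogous statement holds if it runs backwards.

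Fix a \emph{requirement} on orientations. In this section, the requirement is that the lists are respected. In Section~\ref{sec:classes}, it is that certain local configurations are absent. A proper way of directing $H$ is \emph{admissible} if it meets the requirement on the internal vertices of $H$. Thus an orientation that meets the requirement is admissible on every substituted link on which the root does not lie.

\begin{definition}
A link is \emph{one-way} if it can be directed admissibly and every admissible way runs forwards. It is \emph{two-way} if it can be directed admissibly both forwards and backwards, and every admissible way runs forwards or backwards.
\end{definition}

Given a one-way link and a two-way link, let $N^*(I)$ be the undirected network obtained from $N(I)$ as follows. Substitute the one-way link for each arc, in the direction of that arc, and for $e_\rho$, with its tail at $\ell_0$. Substitute the two-way link for every other edge.

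\begin{lemma}\label{lem:subst}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N^*(I)$ has an orientation that meets the requirement, then $I$ is a yes-instance.
\item Suppose that $N(I)$ has an orientation rooted at $e_\rho$. Direct each link admissibly, running in the direction of the edge it replaces, and direct the link for $e_\rho$ forwards. Inserting the root on the edge at $\ell_0$ then gives an orientation of $N^*(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $H_0$ be the link substituted for $e_\rho$. If the root is not on an edge of $H_0$, then $H_0$ is directed admissibly although its tail, the leaf $\ell_0$, has an incoming arc. This is impossible, so the root is on $H_0$. As $H_0$ meets the rest of the network only in $r_1$, the arc of $H_0$ at $r_1$ is directed into $r_1$. Every other link is directed admissibly, so it runs in one direction, and it runs forwards if it replaces an arc. Direct the edges of $N(I)$ accordingly and insert the root on $e_\rho$. The vertices of $N(I)$ keep their in-degrees and out-degrees, and a directed cycle would lift to a directed cycle in $N^*(I)$. Hence we have an orientation of $N(I)$, and Lemma~\ref{lem:split} applies.

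For (ii), the conditions on in-degrees and out-degrees hold by construction. A directed cycle cannot lie within one link. It would therefore traverse each link it uses in the direction in which that link runs, giving a directed cycle in $N(I)$.
\end{proof}

\subsection{Classifying the families of types}\label{sec:classification}

The next proposition shows that aperiodic types are exactly what is needed to simulate a directed edge.

\begin{proposition}\label{prop:oneway}
Let $\Gamma$ be a set of types containing $(3,\{1,2\})$. Then there is a one-way link with types in $\Gamma$ if and only if $\Gamma$ contains an aperiodic type.
\end{proposition}

\begin{proof}
First suppose that $(d,L)\in\Gamma$ is aperiodic, and let $F=\{0,\ldots,d\}-L$. We claim that there are $y,z\in F$ with $y<z$ and $z-y\in L$. If not, then $F$ is closed under nonnegative differences. Let $m$ be its least positive element. Repeated subtraction of $m$ shows that every element of $F$, including $d$, is a multiple of $m$, and that every multiple of $m$ up to $d$ lies in $F$. So the type is periodic, a contradiction. This proves the claim. Note that $y\ge1$, as $z\notin L$.

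For $k\ge1$, define a \emph{$k$-fan} from a vertex $u$ to a vertex $w$ as follows. A $1$-fan is the edge $\{u,w\}$. For $k\ge2$, take a path $u,u_1,\ldots,u_{k-1}$ and join each $u_i$ to $w$. Then take a copy of $K_4$ with one edge removed, and join one of its two vertices of degree two to $u_{k-1}$ and the other to $w$. A $k$-fan is simple and has one edge at $u$ and $k$ edges at $w$. Its other vertices have degree three, and we give them the type $(3,\{1,2\})$.

Suppose that a fan is directed acyclically, with no source or sink other than possibly $u$ and $w$. If some edge is directed away from $w$, then following outgoing arcs cannot lead back to $w$, so it leads to $u$. Similarly, if some edge is directed into $w$, then following incoming arcs backwards leads to $u$. Since there is only one edge at $u$, the fan is in one of two states. Either the edge at $u$ leaves $u$ and all $k$ edges at $w$ enter $w$, or the reverse holds. The first state is realized by ordering $u,u_1,\ldots,u_{k-1}$, then the modified $K_4$, starting with the neighbour of $u_{k-1}$ and ending with the neighbour of $w$, and then $w$. Reversing this ordering realizes the second state.

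Let $H$ consist of a vertex $w$ of type $(d,L)$, a $(z-y)$-fan from the tail to $w$, a $y$-fan from the head to $w$, and $d-z$ leaves adjacent to $w$. In a proper way of directing $H$, the in-degree of $w$ is $0$, $z-y$, $y$, or $z$, according to whether neither fan, only the first, only the second, or both are directed towards $w$. Of these values, only $z-y$ is in $L$. So every admissible way runs forwards, and directing the first fan towards $w$ and the second away from $w$ is admissible. Hence $H$ is one-way.

To prove the converse, suppose that all types in $\Gamma$ are periodic and that a link $H$ can be directed admissibly forwards. Let $m(v)$ be the period of $v$ if $v$ is internal, and let $m(v)=2$ if $v$ is a leaf. An ordering of the vertices of $H$ directs $H$ admissibly if and only if, for each $v$ other than the ends, $m(v)$ does not divide the number of earlier neighbours of $v$. Among such orderings in which the tail precedes the head, choose one with the fewest vertices between them. Let $w_0,w_1,\ldots,w_{k+1}$ be its segment from the tail to the head, and let $\delta_i$ be the number of neighbours of $w_i$ in $\{w_0,\ldots,w_{i-1}\}$. Let $j\ge1$ be least such that $j=k+1$ or $m(w_j)$ divides $\delta_j$.

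Rearrange the positions occupied by $w_0,\ldots,w_j$ as follows. Put $w_j$ in the first of them. Its number of earlier neighbours drops by $\delta_j$, which is harmless by the choice of $j$. Then, for $i=j-1,\ldots,1$, put $w_i$ in either the first or the last vacant position. The resulting numbers of earlier neighbours of $w_i$ differ by $\delta_i$, so at least one of them is not divisible by $m(w_i)$, and we choose accordingly. Put $w_0$ in the remaining position. The new ordering again directs $H$ admissibly. If $j\le k$, it has fewer vertices between the tail and the head, contradicting our choice. So $j=k+1$, and the head now precedes the tail. There is then no directed path from the tail to the head, and so $H$ is not one-way.
\end{proof}

We are now ready to state the classification.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a set of types containing $(3,\{1,2\})$. Then the following hold, whether or not the root edge is prescribed.
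\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma$ contains an aperiodic type, then {\sc $\Gamma$-Orientation} is NP-complete.
\item If there is a prime $p$ such that each type in $\Gamma$ is unrestricted or has period $p$, then {\sc $\Gamma$-Orientation} is in RP.
\end{enumerate}
If all types in $\Gamma$ have degree at most five, then exactly one of the two hypotheses holds.
\end{theorem}

\begin{proof}
For (i), membership of NP is clear. Construct $N^*(I)$ using the one-way link of Proposition~\ref{prop:oneway} and a single edge as the two-way link, and give all internal vertices of $N(I)$ the type $(3,\{1,2\})$. As $\Gamma$ is fixed, this takes polynomial time. By Lemmas~\ref{lem:split} and~\ref{lem:subst}, $N^*(I)$ has an orientation that respects the lists if and only if $I$ is a yes-instance, in which case it has one rooted at the edge incident with $\ell_0$. Part (ii) is Theorem~\ref{thm:alg}. Lastly, the only periodic type of degree at most five that is not unrestricted is $(4,\{1,3\})$, and it has period $2$.
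\end{proof}

The types $(3,\{2\})$, $(3,\{1\})$, $(4,\{1,2\})$, and $(5,\{1,4\})$ are aperiodic. The last of these recovers the hardness of the funneled problem for maximum degree five~\cite{bwz}. The others give the following corollary, which shows in particular that the linear-time algorithm of~\cite{huber} has no efficient extension to partial information unless $\mathrm P=\mathrm{NP}$.

\begin{corollary}
Each of the following is NP-complete:
\begin{enumerate}[label=\textup{(\roman*)}]
\item deciding whether a binary network has an orientation in which all vertices of a given set are reticulations;
\item deciding whether a binary network has an orientation in which all vertices of a given set are tree vertices;
\item deciding whether a network of maximum degree four has an orientation with all in-degrees at most two.
\end{enumerate}
\end{corollary}

\section{Specific classes}\label{sec:classes}

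In this section, all networks are binary. A \emph{stack} is an arc between two reticulations. A \emph{camel} consists of two reticulations with a common parent $v$ such that the parent of $v$ is also a parent of one of the two reticulations. An orientation is \emph{stack-free} if it has no stack, and \emph{valid} if it has neither a stack nor a camel (see~\cite{valid,huber}). It is \emph{tree-child} if each non-leaf vertex has a child that is a tree vertex. It is \emph{reticulation-visible} if, for each reticulation $v$, there is a leaf that can be reached from the root only through $v$. Tree-child orientations are valid, and reticulation-visible orientations are stack-free~\cite{huber}. For a class $C$, the problem {\sc $C$-Orientation} asks whether a given binary network has an orientation in $C$.

\begin{theorem}\label{thm:classes}
Let $C$ be a class of directed binary networks such that either
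\begin{enumerate}[label=\textup{(\roman*)}]
\item $C$ contains all reticulation-visible networks and every member of $C$ is stack-free, or
\item $C$ contains all tree-child networks and every member of $C$ is valid.
\end{enumerate}
Then {\sc $C$-Orientation} is NP-hard. In particular, it is NP-complete for the stack-free, reticulation-visible, valid, and tree-child classes.
\end{theorem}

The tree-child case is due to van Iersel et al.~\cite{cuttable}. Both parts of the proof use the \emph{triangle link} $T$, shown in Figure~\ref{fig:links}. It consists of a triangle on $\{s,t,w\}$, with the tail adjacent to $s$, the head adjacent to $t$, and a leaf adjacent to $w$. The \emph{standard} way to direct $T$ forwards uses the arcs $(s,t)$, $(s,w)$, and $(t,w)$, and the standard way to direct it backwards is symmetric.

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt},e/.style={circle,draw,inner sep=1.3pt},thick]
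\begin{scope}
\node[e] (a) at (0,0) {}; \node[v,label=above:$s$] (s) at (0.8,0) {};
\node[v,label=above:$t$] (t) at (2,0) {}; \node[e] (b) at (2.8,0) {};
\node[v,label=right:$w$] (w) at (1.4,-0.9) {}; \node[v] (l) at (1.4,-1.5) {};
\draw (a)--(s)--(t)--(b) (s)--(w)--(t) (w)--(l);
\end{scope}
\begin{scope}[xshift=4.2cm]
\node[e] (a) at (0,0) {}; \node[v,label=above:$f$] (f) at (0.7,0) {};
\node[v,label=above:$k$] (k) at (3.1,0) {}; \node[e] (b) at (4.1,0) {};
\node[v,label=left:$g$] (g) at (1.3,-1) {}; \node[v,label=right:$h$] (h) at (2.5,-1) {};
\draw (a)--(f)--(g)--(h);
\draw[dashed] (f)--(k)--(b) (h)--(k) (g) to[bend right=60] (h);
\end{scope}
\begin{scope}[xshift=9.7cm]
\node[e] (a) at (0,0) {}; \node[v,label=above:$f$] (f) at (0.7,0) {};
\node[v,label=above:$k$] (k) at (2.7,0) {}; \node[e] (b) at (3.7,0) {};
\node[v,label=right:$h$] (h) at (1.7,-0.9) {}; \node[v] (l) at (1.7,-1.5) {};
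\draw (a)--(f) (k)--(h)--(l);
\draw[dashed] (f)--(h);
\draw[double] (f)--(k) (k)--(b);
\end{scope}
\end{tikzpicture}
\caption{\label{fig:links} The triangle link $T$ (left) and the one-way links for parts (i) (middle) and (ii) (right) of Theorem~\ref{thm:classes}. Ends are unfilled, with the tail on the left. Dashed lines are copies of $T$ and double lines are copies of $W$.}
\end{figure}

\begin{lemma}\label{lem:triangle}
In a stack-free orientation, every copy of $T$ on which the root does not lie runs forwards or backwards. If the orientation is valid, then the end towards which it runs is not a reticulation.
\end{lemma}

\begin{proof}
The first vertex of the triangle needs an incoming arc from an end, so at least one of the two edges at the ends is directed towards the triangle. Suppose that both are and that, by symmetry, $(s,t)$ is an arc. Then $t$ is a reticulation with child $w$. By acyclicity, $(s,w)$ is an arc, so $(t,w)$ is a stack, a contradiction. Hence $T$ runs in one direction, say forwards. Then $s$ is the first vertex of the triangle, and $(s,t)$ and $(s,w)$ are arcs. Suppose that the head is a reticulation. If $(w,t)$ is an arc, then $t$ and the head form a stack. If $(t,w)$ is an arc, then $w$ and the head form a camel.
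\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
For (i), let the requirement be that there is no stack. By Lemma~\ref{lem:triangle} and the standard directions, $T$ is a two-way link. Construct a second link from vertices $f,g,h,k$ as follows. Join the tail to $f$, $f$ to $g$, and $g$ to $h$ by edges. Join $g$ to $h$, $h$ to $k$, $f$ to $k$, and $k$ to the head by copies of $T$.

Consider an admissible way of directing this link. Each copy of $T$ runs in one direction and, by acyclicity, the two connections between $g$ and $h$ have the same direction. Suppose that they run from $h$ to $g$. Then there is a directed path from $k$ through $h$ and $g$ to $f$, so the copy of $T$ between $k$ and $f$ also runs towards $f$. But then $(g,f)$ is a stack. So they run from $g$ to $h$. Now there is a directed path from $f$ through $g$ and $h$ to $k$, and the copy of $T$ between $f$ and $k$ runs towards $k$. Thus $f$ has two outgoing arcs and $k$ has two incoming arcs, so the link runs forwards. Directing it like this, with all copies of $T$ standard, creates no stack. Hence the link is one-way.

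Construct $N^*(I)$ from these two links. If it has an orientation in $C$, then $I$ is a yes-instance by Lemma~\ref{lem:subst}(i). Conversely, if $I$ is a yes-instance, then Lemmas~\ref{lem:split} and~\ref{lem:subst}(ii) give an orientation in which all copies of $T$ are standard. Each reticulation is either a copy of $w$, whose child is a leaf, or a copy of $h$ or $k$, or a vertex of $N(I)$. In the last two cases, its outgoing arc is the only arc entering a link that contains a leaf. So the orientation is reticulation-visible and lies in $C$.

For (ii), let the requirement be that there is no stack and no camel. Let $W$ be the link obtained from a path with two internal vertices $z$ and $z'$ by attaching a leaf to each of them and substituting $T$ for $\{z,z'\}$. In an admissible way of directing $W$, the copy of $T$ runs in one direction, say from $z$ to $z'$. Then $z$ has an incoming arc from its end and, by Lemma~\ref{lem:triangle}, $z'$ has an outgoing arc to its end. With $T$ standard, both directions are admissible. So $W$ is two-way.

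Construct a second link from vertices $f,h,k$ as follows. Join the tail to $f$, $h$ to $k$, and $h$ to a new leaf by edges. Join $f$ to $h$ by a copy of $T$. Join $f$ to $k$, and $k$ to the head, by copies of $W$. Consider an admissible way of directing this link, and suppose that $T$ runs from $h$ to $f$. Then $(k,h)$ is an arc and, by acyclicity, the copy of $W$ between $k$ and $f$ runs towards $f$. So $f$ is a reticulation, contradicting Lemma~\ref{lem:triangle}. Hence $T$ runs from $f$ to $h$. By the same lemma, $(h,k)$ is an arc, and by acyclicity the copy of $W$ runs from $f$ to $k$. As before, the link runs forwards. With all copies of $T$ standard, there is no stack and no camel, so the link is one-way.

Construct $N^*(I)$ from $W$ and this link. If it has an orientation in $C$, then $I$ is a yes-instance by Lemma~\ref{lem:subst}(i). Conversely, if $I$ is a yes-instance, take the orientation given by Lemmas~\ref{lem:split} and~\ref{lem:subst}(ii), with all copies of $T$ standard. In each copy of $T$, say running from $s$ to $t$, the vertex $s$ has the tree vertex $t$ as a child, and $t$ has a copy of $z$, $z'$, or $h$ as a child, which is a tree vertex. The root and all copies of $w$, $z$, $z'$, and $h$ have a leaf as a child. Every other non-leaf vertex has an outgoing arc to the first internal vertex of a link, which is a tree vertex. So the orientation is tree-child and lies in $C$.

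Finally, membership of each of the four named classes can be checked in polynomial time, so the corresponding problems are in NP.
\end{proof}

\section{Discussion}

We have shown that, once unrestricted binary vertices are allowed, the complexity of orienting a network under degree constraints is governed by an arithmetic condition on the forbidden in-degrees. Two gaps remain.

First, Theorem~\ref{thm:main} does not cover families in which all types are periodic but the periods of the restricted types are not all the same prime. The smallest examples are the family containing both $(4,\{1,3\})$ and $(6,\{1,2,4,5\})$ and, for a composite period, the family containing $(8,\{1,2,3,5,6,7\})$. Our algorithm does not apply to them, since it needs a single characteristic. By Proposition~\ref{prop:oneway}, our reduction does not apply either. We expect these cases to be tractable, but have no proof.

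Second, our algorithm is randomized, and when it returns NO it gives no certificate. It would be interesting to have a combinatorial obstruction, comparable to the degree cuts of~\cite{huber}, for funneled orientations of maximum degree four. For the general criterion of Theorem~\ref{thm:order}, a deterministic algorithm would also solve the acyclic orientation problem with parity constraints~\cite{szegedy}, for which we know of no deterministic polynomial-time algorithm.

Lastly, Section~\ref{sec:easy} does not use the fact that the root has out-degree two. Given one or more pairwise nonadjacent vertices that are to be roots, we can identify them with $\rho$ and add the corresponding weights. Theorem~\ref{thm:alg} therefore also holds for networks rooted at an existing vertex and for networks with several prescribed roots.

\begin{thebibliography}{99}
\bibitem{bk} M.~Bodirsky and J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J. ACM} 57(2), 2010.
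\bibitem{bwz} L.~Bulteau, M.~Weller, and L.~Zhang. On turning a graph into a phylogenetic network. Preprint hal-04085424, 2023.
\bibitem{sheep} J.~Dempsey, L.~van Iersel, M.~Jones, Y.~Murakami, and N.~Zeh. A wild sheep chase through an orchard. arXiv:2408.10769, 2024.
\bibitem{dl} J.~D\"ocker and S.~Linz. On the existence of funneled orientations for classes of rooted phylogenetic networks. arXiv:2401.05611, 2024.
\bibitem{dl2} J.~D\"ocker and S.~Linz. Orientations without transitive arcs for cubic graphs and phylogenetic networks. arXiv:2608.28654, 2026.
\bibitem{eventarjan} S.~Even and R.~E. Tarjan. Computing an $st$-numbering. \emph{Theoret. Comput. Sci.} 2:339--344, 1976.
\bibitem{ghz} X.~Gao, S.~He, and Y.~Zhang. Labelled tree graphs, Feynman diagrams and disk integrals. \emph{J. High Energy Phys.} 2017(11):144, 2017.
\bibitem{gj} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
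\bibitem{garvardt} J.~Garvardt, M.~Renken, J.~Schestag, and M.~Weller. Finding degree-constrained acyclic orientations. In \emph{18th International Symposium on Parameterized and Exact Computation (IPEC)}, 2023.
\bibitem{huber} K.~T. Huber, L.~van Iersel, R.~Janssen, M.~Jones, V.~Moulton, Y.~Murakami, and C.~Semple. Orienting undirected phylogenetic networks. \emph{J. Comput. System Sci.} 140:103480, 2024. arXiv:1906.07430.
\bibitem{cuttable} L.~van Iersel, M.~Jones, S.~Linz, and N.~Zeh. A class of unrooted phylogenetic networks inspired by the properties of rooted tree-child networks. arXiv:2603.07000, 2026.
\bibitem{valid} Y.~Murakami, L.~van Iersel, R.~Janssen, M.~Jones, and V.~Moulton. Reconstructing tree-child networks from reticulate-edge-deleted subnetworks. \emph{Bull. Math. Biol.} 81:3823--3863, 2019.
\bibitem{sv} V.~V. Schechtman and A.~N. Varchenko. Arrangements of hyperplanes and Lie algebra homology. \emph{Invent. Math.} 106:139--194, 1991.
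\bibitem{sz} J.~Schestag and N.~Zeh. Orienting unrooted binary networks faster: focus on the generator. arXiv:2606.31597, 2026.
\bibitem{schwartz} J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27:701--717, 1980.
\bibitem{shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54:435--447, 1990.
\bibitem{ss} B.~Szegedy and C.~Szegedy. Symplectic spaces and ear-decomposition of matroids. \emph{Combinatorica} 26:353--377, 2006.
\bibitem{szegedy} C.~Szegedy. Some applications of the weighted combinatorial Laplacian. In \emph{Integer Programming and Combinatorial Optimization (IPCO)}, LNCS 3509, 2005.
\bibitem{tutte} W.~T. Tutte. The dissection of equilateral triangles into equilateral triangles. \emph{Proc. Cambridge Philos. Soc.} 44:463--482, 1948.
\end{thebibliography}

\end{document}
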